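# Calderón–Zygmund estimates for nonlocal $p$-Laplacian type equations at and below the natural exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<\infty$ we prove that a solution $u$ belongs to $W^{t,q}_{\rm loc}$ exactly when $(-\Delta_p)^s_Au$ belongs to $W^{t(p-1)-sp,\,q/(p-1)}_{\rm loc}$. This holds for $p-1<q\le\infty$ and $sp/\min\{p,q\}\le t<\min\{1,sp/(p-1)\}$, and also slightly below this lower bound on $t$. For $p=2$ it holds for all $q>1$ and $|t-s|<\min\{s,1-s\}$. Solutions need not have finite energy, and the coefficient $A$ need only be weakly close to a translation invariant one near the diagonal. This extends a theorem of Byun and Kim, which requires $q>p\ge2$, $t>s$ and a small BMO condition.

## 1. Introduction

### 1.1. Overview and main results

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $0<s<1$ and $1<p<\infty$. A *kernel coefficient* is a measurable function $A$ on $\mathbb R^n\times\mathbb R^n$ with $A(x,y)=A(y,x)$ and $\Lambda^{-1}\le A\le\Lambda$. We consider the equation
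$$(-\Delta_p)^s_Au=g\quad\text{in }\Omega. \tag{1.1}$$
With $J(\xi)=|\xi|^{p-2}\xi$ and $d\mu=|x-y|^{-n-sp}dx\,dy$, its left side is the distribution
$$\langle(-\Delta_p)^s_Au,\phi\rangle=\iint A(x,y)J(u(x)-u(y))(\phi(x)-\phi(y))\,d\mu,\qquad \phi\in C_c^\infty(\Omega). \tag{1.2}$$
The model right side is $g=\operatorname{div}_sJ(F)$, where $F(x,y)=-F(y,x)$ and
$$\langle\operatorname{div}_sJ(F),\phi\rangle=\iint J(F(x,y))\,\frac{\phi(x)-\phi(y)}{|x-y|^{n+s}}\,dx\,dy .$$
The choice $F=d_0f:=f(x)-f(y)$ gives $g=(-\Delta_p)^{s/p}f$. The question is for which $(\sigma,q)$ one has, up to tail terms,
$$F\in L^q_{\rm loc}\Big(\Omega\times\Omega;\frac{dx\,dy}{|x-y|^{n+\sigma q}}\Big)\ \Longrightarrow\ u\in W^{s+\sigma,q}_{\rm loc}(\Omega). \tag{1.3}$$
Byun and Kim [BK] proved (1.3) for weak solutions and $F=d_0f$, when $A$ has small mean oscillation at the diagonal and
$$2\le p<q<\infty,\qquad 0<\sigma<\min\Big\{\frac s{p-1},1-s\Big\}.$$
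We prove it for all $1<p<\infty$ and general $F$, under a weaker assumption on $A$, in the range
$$p-1<q\le\infty,\qquad s\Big(\frac pq-1\Big)_+-\varepsilon<\sigma<\min\Big\{\frac s{p-1},1-s\Big\}, \tag{1.4}$$
where $\varepsilon=\varepsilon(n,s,p,\Lambda,q)>0$. For $p=2$ we obtain all $q>1$ and $|\sigma|<\min\{s,1-s\}$.

The local model is $\operatorname{div}(|Dw|^{p-2}Dw)=\operatorname{div}(|F|^{p-2}F)$. There $F\in L^q_{\rm loc}$ implies $Dw\in L^q_{\rm loc}$ for $q\ge p$ [Iw, KZ]. Estimates persist for $q$ slightly below $p$ [IS], but can fail for smaller $q$ when $p\ne2$ [CT, Sc2]. The literal nonlocal counterpart is the case $\sigma=0$ of (1.3). It is excluded in [BK], because the datum then need not act on the energy space.

For $p=2$, nonlocal Calderón–Zygmund estimates are known for Hölder, continuous and VMO coefficients [MSY, FMSY, No2]. Li, Wang and Zhou [LWZ] recently proved $H^{s,q}$ estimates, $q>2$, for linear equations with divergence data and small BMO coefficients. For data in Lebesgue spaces, $W^{t,q}$ estimates with $t\ge s$ are due to Diening and Nowak [DN] for $p\ge2$, and to Sen and Sk [SS] for $p<2$. Gradient estimates need smoother coefficients; see [BDLM, LZ]. For $p\ge2$ and measurable coefficients, Schikorra [Sc1] treats distributional data with $q=p$ and $t$ slightly above $s$. He also states, for $p>2$, a regularity theorem for very weak solutions of the homogeneous equation with exponents near $(s,p)$.

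Below the natural exponents one cannot test with the difference of two solutions, so the comparison estimates of [BK, DN, SS] are unavailable. We use instead the blow-up scheme of Simon [Si], whose nonlocal versions appear in [Se, Fa]. It applies because (1.2) passes to the limit when $u$ converges almost everywhere, with suitable bounds, and $A$ converges only weakly-$*$. This fact is familiar from nonlocal homogenization [FRS, KPZ]. As in [DN], we measure smoothness through local oscillations. The two main new steps are an energy estimate for very weak solutions (Lemma 3.1) and a linear inequality for the oscillations (Lemma 4.2), which we solve by a Neumann series.

To state the results, put
$$\ell=p-1,\qquad t^*=\min\{1,sp/\ell\},\qquad \gamma(t)=sp-t\ell,$$
$$H(u;x,\rho)=\Big(\rho^{sp}\int_{\mathbb R^n}\frac{|u(y)|^\ell\,dy}{(\rho+|y-x|)^{n+sp}}\Big)^{1/\ell},\qquad E(u;x,\rho)=\min_{a\in\mathbb R}H(u-a;x,\rho).$$
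The tail space $L^\ell_{sp}$ consists of the $u$ with $H(u;0,1)<\infty$. We define $W^{t,q}$ by the Gagliardo seminorm for all $0<q<\infty$, and set $W^{t,\infty}=C^t$. For $0<\gamma<1$, $1<r\le\infty$ and a ball $B$, let
$$\|g\|_{W^{-\gamma,r}(B)}=\sup\{\langle g,\phi\rangle:\ \phi\in C_c^\infty(B),\ [\phi]_{W^{\gamma,r'}(\mathbb R^n)}\le1\}.$$
The subscript "loc" means that the norm is finite on some ball around each point.

**Definition.** $A$ is *$(\delta,R)$-stationary in $\Omega$* if
$$\Big|\int_Q\int_{Q'}\big(A(x+z,y+z)-A(x,y)\big)\,dx\,dy\Big|\le\delta|B|^2$$
whenever $B\subset\Omega$ is a ball of radius at most $R$, and the axis-parallel cubes $Q,Q',Q+z,Q'+z$ lie in $B$.

**Remark 1.** The hypothesis of [BK] is that the mean oscillation of $A$ on $B\times B$ is at most $\delta$ for such balls. It implies $(2\delta,R)$-stationarity. Every measurable coefficient $a(x-y)$ is $(0,R)$-stationary. The coefficient $2+\sin\big((x_1+y_1)/|x-y|^2\big)$ is $(c(n)R,R)$-stationary, as one sees by integrating in $x_1$ with $x-y$ fixed. Its mean oscillation on $B\times B$ tends to $2/\pi$ as $B$ shrinks.

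**Definition.** Fix $m_0\in(p-1,p]$, and let $\kappa=\kappa(n,s,p,\Lambda,m_0)\in(0,\min\{s,1-s\})$ be given by Lemma 3.1. For $p\ne2$, a pair $(t,q)$ is *admissible* if
$$m_0\le q\le\infty,\qquad \frac{sp-\kappa}{\min\{p,q\}}<t<t^*.$$
For $p=2$, it is admissible if $1<q\le\infty$ and $\max\{0,2s-1\}<t<t^*$.

Admissible pairs satisfy $0<\gamma(t)<1$. The pair $(s,p)$, which corresponds to weak solutions, is always admissible.

**Theorem 1.1.** *Let $(t_0,q_0)$ and $(t,q)$ be admissible, and put $\gamma=\gamma(t)$. There are $\delta,c>0$, depending only on $n,s,p,\Lambda,m_0$ and these pairs, with the following property. If $A$ is $(\delta,R)$-stationary in $\Omega$ and $u\in W^{t_0,q_0}_{\rm loc}(\Omega)\cap L^\ell_{sp}$ solves (1.1), then*
$$[u]_{W^{t,q}(B_\rho(x_0))}\le c\rho^{\frac nq-t}E(u;x_0,\rho)+c\|g\|^{1/\ell}_{W^{-\gamma,q/\ell}(B_{3\rho/2}(x_0))} \tag{1.5}$$
*whenever $B_{2\rho}(x_0)\Subset\Omega$ and $\rho\le R$. Moreover,*
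$$u\in W^{t,q}_{\rm loc}(\Omega)\iff g\in W^{-\gamma,\,q/\ell}_{\rm loc}(\Omega).$$

In the linear case the result also holds in Bessel potential spaces.

**Theorem 1.2.** *Let $p=2$, and let $(t_0,q_0)$ and $(t,q)$ be admissible with $q<\infty$. There is $\delta>0$, with the same dependence, such that if $A$ is $(\delta,R)$-stationary in $\Omega$ and $u\in W^{t_0,q_0}_{\rm loc}(\Omega)\cap L^1_{2s}$ solves (1.1), then*
$$g\in H^{t-2s,q}_{\rm loc}(\Omega)\Longrightarrow u\in H^{t,q}_{\rm loc}(\Omega).$$

**Remark 2.** The upper bound $t^*$ cannot be raised, even for continuous or locally constant coefficients (Section 5.3). For $p=2$, the admissible $t$ are all those for which both $t$ and $\gamma(t)$ lie in $(0,1)$. For $p\neq2$ we do not determine the optimal lower bound on $t$.

### 1.2. Divergence and non-divergence data

With $B=B_{2\rho}(x_0)$ and $B'=B_{3\rho/2}(x_0)$, define
$$\mathcal N(F)=\Big(\iint_{B\times B}\frac{|F|^q\,dx\,dy}{|x-y|^{n+\sigma q}}\Big)^{1/q}+\rho^{-\sigma}\Big\|\Big(\rho^s\int_{\mathbb R^n\setminus B}\frac{|F(\cdot,y)|^\ell\,dy}{|\cdot-y|^{n+s}}\Big)^{1/\ell}\Big\|_{L^q(B')}.$$
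Theorem 1.1 and Lemma 2.1 below give the following.

**Corollary 1.3.** *In Theorem 1.1, let $t=s+\sigma$ and $g=\operatorname{div}_sJ(F)$. Then*
$$[u]_{W^{s+\sigma,q}(B_\rho(x_0))}\le c\rho^{\frac nq-s-\sigma}E(u;x_0,\rho)+c\,\mathcal N(F).$$

Taking $(t_0,q_0)=(s,p)$ and $m_0=\min\{p,q\}$ gives (1.3) for weak solutions in the range (1.4). Suppose also that $F=d_0f$, $\sigma\ge0$ and $q\ge1$. Then the second term of $\mathcal N(F)$ is bounded by the first and by the tail of $f-(f)_B$. By Poincaré's inequality, $E$ is bounded by the energy of $u$ and the tail of $u-(u)_B$. So the corollary contains the main theorem of [BK] together with its estimate.

If $g\in L^a_{\rm loc}$ with $1<a<n/\gamma$, Sobolev's inequality gives $g\in W^{-\gamma,q/\ell}_{\rm loc}$ for $q=na\ell/(n-\gamma a)$. For admissible pairs we therefore recover the estimates of [DN, SS] under a weaker hypothesis on $A$. For these special data, those papers also reach some pairs with $q<p$ that are not admissible.

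### 1.3. Plan of the paper

Section 2 collects the basic estimates. Section 3 proves a Liouville theorem for very weak solutions. Section 4 turns it into a pointwise inequality for $E$. Section 5 proves the theorems and discusses the bound $t^*$.

## 2. Preliminaries and notation

We write $\mathcal L_A=(-\Delta_p)^s_A$ and $B_\rho=B_\rho(0)$, and denote by $(v)_B$ the mean of $v$ over $B$. Constants $c$ depend on $n,s,p,\Lambda,m_0$ and the exponents in the statement at hand. Constants $C$ may also depend on the functions and balls involved. Formulas written for finite $q$ have their usual meaning for $q=\infty$.

Hölder's inequality gives $W^{t,q}(B)\subset W^{\tau,m}(B)$ for $\tau<t$ and $m\le q$. For $q>\ell$ and $\gamma(t)<1$ it also gives
$$\iint_{(B\times B)\cap\{|x-y|<\lambda\}}|u(x)-u(y)|^\ell|x-y|\,d\mu\le C\lambda^{1-\gamma(t)}[u]^\ell_{W^{t,q}(B)}. \tag{2.1}$$
Thus (1.2) converges absolutely for the solutions in Theorem 1.1.

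**Lemma 2.1.** *Let $q>\ell$ and $\gamma=s-\sigma\ell\in(0,1)$. In the notation of Section 1.2,*
$$\|\operatorname{div}_sJ(F)\|_{W^{-\gamma,q/\ell}(B')}\le c\,\mathcal N(F)^\ell.$$
*In particular, $u\in W^{s+\sigma,q}(B)\cap L^\ell_{sp}$ implies $\mathcal L_Au\in W^{-\gamma,q/\ell}(B')$.*

*Proof.* Put $r=q/\ell$ and let $\phi\in C_c^\infty(B')$. On $B\times B$, apply Hölder's inequality for the measure $|x-y|^{-n}dx\,dy$ to the product
$$\Big(\frac{|F|}{|x-y|^\sigma}\Big)^\ell\,\frac{|\phi(x)-\phi(y)|}{|x-y|^\gamma}.$$
Outside $B\times B$, use Hölder's inequality in the variable lying in $B'$, and $\|\phi\|_{L^{r'}}\le c\rho^\gamma[\phi]_{W^{\gamma,r'}(\mathbb R^n)}$. For the last assertion take $F=A^{1/\ell}(u(x)-u(y))/|x-y|^s$. ∎

The measure in the definition of $H^\ell$ has total mass independent of $x$ and $\rho$. Let $\bar u(x,\rho)$ be a minimizing constant for $E$. Comparing weights, we find, for $|x-x'|\le2\rho$ and $\rho/2\le\rho'\le2\rho$,
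$$E(u;x',\rho')+|\bar u(x',\rho')-\bar u(x,\rho)|\le cE(u;x,\rho). \tag{2.2}$$
Similarly,
$$H(u;x,\rho)\le c\rho^{-n/\ell}H(u;0,1)\qquad(|x|\le3,\ \rho\le1), \tag{2.3}$$
and the same inequality holds for $E$. We abbreviate $E_j(x)=E(u;x,2^{-j})$, a continuous function of $x$.

**Lemma 2.2.** *Let $u\in L^\ell_{sp}$. For almost every $x$ and all $j$,*
$$|u(x)-\bar u(x,2^{-j})|\le c\sum_{i\ge j}E_i(x). \tag{2.4}$$
*If $B$ is a ball of radius at most $2^{-l}$, $0<t<1$ and $0<q\le\infty$, then*
$$[u]_{W^{t,q}(B)}\le c\Big(\sum_{j\ge l}2^{jtq}\int_BE_j^q\,dx\Big)^{1/q}. \tag{2.5}$$

*Proof.* We have
$$|u(x)-\bar u(x,2^{-k})|^\ell\le c\big(|u-u(x)|^\ell\big)_{B_{2^{-k}}(x)}+cE_k(x)^\ell .$$
For almost every $x$ at which the sum in (2.4) is finite, this tends to zero. Telescoping with (2.2) gives (2.4).

For $2^{-j}<|x-y|\le2^{1-j}$, (2.2) and (2.4) yield $|u(x)-u(y)|\le c\sum_{i\ge j}(E_i(x)+E_i(y))$. Insert this in the seminorm, use
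$$\Big(\sum_{i\ge j}E_i\Big)^q\le c\sum_{i\ge j}2^{(i-j)tq/2}E_i^q,$$
and sum over $j\ge l$. ∎

For a sequence $w=(w_j)_{j\in\mathbb Z}$ of functions on $\mathbb R^n$, set
$$\|w\|_{t,q}=\Big(\sum_j\int(2^{jt}|w_j|)^q\,dx\Big)^{1/q}.$$
Let $d(x)=1-|x|$ and $\mathcal U=\{(x,j):x\in B_1,\ 2^{-j}\le d(x)\}$. For a distribution $g$ on $B_1$ and $(x,j)\in\mathcal U$, define
$$G_j(x)^\ell=\sup\big\{2^{j(n-sp)}|\langle g,\phi\rangle|:\ \phi\in C_c^\infty(B_{2^{-j}}(x)),\ \|\nabla\phi\|_\infty\le2^j\big\}.$$
Put $G_j(x)=0$ outside $\mathcal U$. On $\mathcal U$, $G_j$ is a supremum of continuous functions, so it is measurable.

**Lemma 2.3.** *Let $q>\ell$, $0<t<1$ and $\gamma=\gamma(t)\in(0,1)$.*

(a) *If $u\in W^{t,q}(B_{4/3})\cap L^\ell_{sp}$, then $\|(E_j)1_{\mathcal U}\|_{t,q}<\infty$.*

(b) $\|G\|_{t,q}\le c\|g\|^{1/\ell}_{W^{-\gamma,q/\ell}(B_1)}$.

*Proof.* Put $r=q/\ell$, $d\nu=|x-y|^{-n}dx\,dy$ and $k(z)=\min\{z^{1-\gamma},z^{-\gamma}\}$. For $\Gamma\in L^r(\nu)$, let
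$$\Gamma_j(x)=\int|\Gamma(x,y)|\,k(2^j|x-y|)\,\frac{dy}{|x-y|^n}.$$
Both $\int_0^\infty k(z)\,dz/z$ and $\sup_z\sum_jk(2^jz)$ are finite. Jensen's inequality therefore gives
$$\|(\Gamma_j)\|_{0,r}\le c\|\Gamma\|_{L^r(\nu)}. \tag{2.6}$$

For (a), let $\Gamma=|u(x)-u(y)|^\ell|x-y|^{-t\ell}$ on $B_{4/3}\times B_{4/3}$, and $\Gamma=0$ elsewhere. Choosing the constant $u(x)$ in the definition of $E$, we obtain on $\mathcal U$
$$(2^{jt}E_j(x))^\ell\le\Gamma_j(x)+c2^{-j\gamma}\big(|u(x)|^\ell+H(u;0,1)^\ell\big).$$
Since $j\ge0$ on $\mathcal U$, (2.6) proves (a).

For (b), the Hahn–Banach theorem gives an antisymmetric $\Gamma$ with $\|\Gamma\|_{L^r(\nu)}\le\|g\|_{W^{-\gamma,r}(B_1)}$ and
$$\langle g,\phi\rangle=\iint\Gamma(y,z)\frac{\phi(y)-\phi(z)}{|y-z|^\gamma}\,d\nu\qquad(\phi\in C_c^\infty(B_1)).$$
The test functions defining $G_j(x)$ satisfy $|\phi(y)-\phi(z)|\le2\min\{1,2^j|y-z|\}$. This difference vanishes unless $y$ or $z$ lies in $B_{2^{-j}}(x)$. Hence $(2^{jt}G_j(x))^\ell\le c(\Gamma_j)_{B_{2^{-j}}(x)}$. Averaging is a contraction in $L^r$, so (2.6) proves (b). ∎

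**Lemma 2.4.** *Let $\ell<m\le p$, $0<\tau<1$, $\gamma(\tau)<1$ and $0<\alpha<sp/\ell$. Let $A_k$ be kernel coefficients. Suppose that $u_k\in L^\ell_{sp}$ satisfy, for every dyadic $\rho\ge1$,*
$$\limsup_kH(u_k;0,\rho)\le M\rho^\alpha,\qquad\limsup_k\,[u_k]_{W^{\tau,m}(B_\rho)}<\infty.$$
*Then, along a subsequence, $A_k\to A$ weakly-$*$ in $L^\infty$, $u_k\to u$ almost everywhere, and $H(u_k-u;0,1)\to0$. The limit belongs to $W^{\tau,m}_{\rm loc}(\mathbb R^n)$ and satisfies $H(u;0,\rho)\le cM\rho^\alpha$ for $\rho\ge1$. Moreover, $\mathcal L_{A_k}u_k\to\mathcal L_Au$ as distributions.*

*Proof.* By Chebyshev's inequality, $|u_k|\le C$ on half of $B_\rho$ for large $k$. Together with the seminorm bound, this bounds $u_k$ in $L^m(B_\rho)$. Thus $|u_k|^{m/p}\operatorname{sgn}u_k$ is bounded in $W^{\tau m/p,p}(B_\rho)$. The compact embedding into $L^p$ gives a subsequence converging almost everywhere. Since $m>\ell$, it converges in $L^\ell_{\rm loc}$. Also,
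$$\limsup_k\int_{|y|>\rho}\frac{|u_k|^\ell\,dy}{(1+|y|)^{n+sp}}\le cM^\ell\rho^{\alpha\ell-sp},$$
so $H(u_k-u;0,1)\to0$. The bounds on $u$ follow from Fatou's lemma.

Fix $\phi\in C_c^\infty$. By (2.1), the part of (1.2) with $|x-y|<\lambda$ is small with $\lambda$, uniformly for large $k$. On the remaining set, the functions $J(u_k(x)-u_k(y))(\phi(x)-\phi(y))|x-y|^{-n-sp}$ converge almost everywhere. They are dominated by
$$C\big(|u_k(x)|^\ell+|u_k(y)|^\ell\big)\big(|\phi(x)|+|\phi(y)|\big)(1+|x-y|)^{-n-sp},$$
which converges in $L^1$. Hence they converge in $L^1$, and can be paired with the weakly-$*$ convergent $A_k$. ∎

An *entire weak solution* is a function $v\in W^{s,p}_{\rm loc}(\mathbb R^n)\cap L^\ell_{sp}$ with $\mathcal L_Av=0$ in $\mathbb R^n$. By density, it may be tested with compactly supported $W^{s,p}$ functions.

**Lemma 2.5.** *There is $\alpha_0>0$ such that every entire weak solution is continuous and satisfies*
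$$\sup_{B_\rho(x)}|v|+\rho^{\alpha_0}[v]_{C^{\alpha_0}(B_\rho(x))}+\rho^{s-\frac np}[v]_{W^{s,p}(B_\rho(x))}\le cH(v;x,\rho).$$

*Proof.* The local boundedness, Hölder and Caccioppoli estimates of [DKP, Co] give this inequality with the additional term $c(|v|^p)^{1/p}_{B_{2\rho}(x)}$ on the right. To remove it, scale to $x=0$, $\rho=1$, and write $M(\varrho)=\sup_{B_\varrho}|v|$ and $H=H(v;0,1)$.

For $2\le\varrho_1<\varrho_2\le3$, apply the cited estimate on balls of radius $(\varrho_2-\varrho_1)/2$ centered in $B_{\varrho_1}$. Using $|v|^p\le M(\varrho_2)|v|^\ell$, (2.3) and Young's inequality, we get
$$M(\varrho_1)\le\tfrac12M(\varrho_2)+c(\varrho_2-\varrho_1)^{-n/\ell}H.$$
The standard iteration lemma [Gi, Lemma 6.1] gives $M(2)\le cH$, which bounds the additional term. ∎

## 3. Entire solutions

### 3.1. Very weak solutions have finite energy

In this subsection $A$ is an arbitrary kernel coefficient. For $m\in[m_0,p]$, put $\theta=m-\ell$ and $\theta_0=m_0-\ell$, so that $0<\theta_0\le\theta\le1$. Define
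$$\Phi(a)=|a|^\theta\operatorname{sgn}a,\qquad V_m(a)=|a|^{m/p}\operatorname{sgn}a,\qquad D(a,b)=J(a-b)(\Phi(a)-\Phi(b)).$$
With constants depending only on $p$ and $m_0$, we have $|\Phi(a)-\Phi(b)|\approx|a-b|(|a|+|a-b|)^{\theta-1}$, and likewise for $V_m$. Therefore
$$D(a,b)\approx|V_m(a)-V_m(b)|^p\le c|a-b|^m. \tag{3.1}$$
We also need a shifted Young inequality, in the spirit of [DE]. For real $a,b,e$ and $\lambda>0$,
$$|a-b|^\ell|\Phi(a)-\Phi(e)|\le\lambda^{-\ell}D(a,e)+c\max\{\lambda,\lambda^{\theta_0}\}D(a,b). \tag{3.2}$$
If $\lambda|a-b|\le|a-e|$, the first term suffices. Otherwise the second does, because $\psi(z)=z(|a|+z)^{\theta-1}$ is increasing and satisfies $\psi(\lambda z)\le\max\{\lambda,\lambda^\theta\}\psi(z)$.

**Lemma 3.1.** *There is $\kappa=\kappa(n,s,p,\Lambda,m_0)\in(0,\min\{s,1-s\})$ with the following property. Let $m\in[m_0,p]$ and $u\in L^m_{\rm loc}(\mathbb R^n)\cap L^\ell_{sp}$. Suppose that (1.2) converges absolutely and vanishes for every $\phi\in C_c^\infty(\mathbb R^n)$. Suppose also that, for every ball $B$,*
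$$\int_B|V_m(u(x+h))-V_m(u(x))|^p\,dx\le C_B|h|^{sp-\kappa}\qquad(|h|\le1). \tag{3.3}$$
*Then $V_m(u)\in W^{s,p}_{\rm loc}(\mathbb R^n)$.*

*Proof.* Fix $0\le\eta\in C_c^\infty(\mathbb R^n)$ and a ball $B$ containing the unit neighborhood of its support. Let $w=\Phi(u)$, and let $w_\epsilon$ be its standard mollification at scale $\epsilon<1/2$. We test with $\phi=\eta w_\epsilon$. Below, $C$ is independent of $\epsilon$, and $c$ depends only on $n,s,p,\Lambda,m_0$. Define
$$\Delta(h)=\int\eta(x)D(u(x),u(x+h))\,dx,$$
$$\mathcal E(\epsilon)=\int_{\epsilon<|h|<1}\frac{\Delta(h)\,dh}{|h|^{n+sp}},\qquad P(\epsilon)=\int_{|h|<2\epsilon}\Big(\frac{|h|}\epsilon\Big)^{1-s}\frac{\Delta(h)\,dh}{|h|^{n+sp}}.$$
Both integrals are finite by (3.1) and (3.3), since $\kappa<1-s$. Note that
$$\epsilon^{-sp}(\Delta)_{B_{2\epsilon}}\le cP(\epsilon). \tag{3.4}$$

**Step 1. Bounded terms.** The region $|x-y|\ge1$ contributes at most $C\int|\phi|(1+|u|^\ell)\,dx\le C$ to (1.2). Here we used that $w_\epsilon$ is bounded in $L^{m/\theta}(B)$.

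Next, (3.2) with $a=u(y)$, $b=u(x)$ and $\lambda=|x-y|^{-s}\ge1$, applied to $e$ and to $0$, gives
$$|a-b|^\ell|\Phi(e)|\le c|x-y|^{s\ell}(|a|^m+|e|^m)+c|x-y|^{-s}D(a,b).$$
Take $e=u(y)$, and also $e=u(y-z)$ averaged against the mollifier. By (3.3) and $\kappa<1-s$,
$$\iint_{(B\times B)\cap\{|x-y|<1\}}|u(x)-u(y)|^\ell\big(|w(y)|+|w_\epsilon(y)|\big)|x-y|\,d\mu\le C. \tag{3.5}$$

**Step 2. The region $|x-y|\le\epsilon$.** Write
$$\phi(x)-\phi(y)=\eta(x)(w_\epsilon(x)-w_\epsilon(y))+w_\epsilon(y)(\eta(x)-\eta(y)).$$
The second term is covered by (3.5). For $|h|\le\epsilon$,
$$|w_\epsilon(x)-w_\epsilon(x+h)|\le c\frac{|h|}{\epsilon^{n+1}}\int_{|z|<2\epsilon}|w(x+z)-w(x)|\,dz.$$
Apply (3.2) with $a=u(x)$, $b=u(x+h)$, $e=u(x+z)$ and $\lambda=(\epsilon/|h|)^s$. The first term then contributes, in absolute value, at most
$$c\int_{|h|\le\epsilon}\Big(\frac{|h|}\epsilon\Big)^{1-s}\Big(\frac{(\Delta)_{B_{2\epsilon}}}{\epsilon^{sp}}+\frac{\Delta(h)}{|h|^{sp}}\Big)\frac{dh}{|h|^n}\le cP(\epsilon).$$

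**Step 3. The region $\epsilon<|x-y|<1$.** Here we write
$$\begin{aligned}\phi(x)-\phi(y)={}&\eta(x)(w(x)-w(y))+w(y)(\eta(x)-\eta(y))\\&+\eta(x)(w_\epsilon-w)(x)-\eta(y)(w_\epsilon-w)(y).\end{aligned}$$
The first term contributes at least $\Lambda^{-1}\mathcal E(\epsilon)$, and the second is covered by (3.5). The last two contribute equally, by symmetry. Bound $|w_\epsilon-w|(x)$ by $c$ times the mean of $|w(x+z)-w(x)|$ over $|z|<2\epsilon$. By (3.2), with a constant $\lambda\le1$, their contribution is in absolute value at most
$$c\lambda^{\theta_0}\mathcal E(\epsilon)+c\lambda^{-\ell}\epsilon^{-sp}(\Delta)_{B_{2\epsilon}}.$$
Choose $\lambda$ so that $c\lambda^{\theta_0}\le1/(2\Lambda)$. Combining the three steps with (3.4), we obtain
$$\mathcal E(\epsilon)\le c_*P(\epsilon)+C, \tag{3.6}$$
where $c_*\ge1$ depends only on $n,s,p,\Lambda,m_0$, and not on $\kappa$.

**Step 4. Averaging over scales.** Set $\nu=\min\{s,(1-s)/(8c_*)\}$ and $\kappa=\nu/2$. For $\epsilon_0<1/2$, the quantity
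$$X=\int_{|h|<1}\min\Big\{1,\frac{|h|}{\epsilon_0}\Big\}^\nu\frac{\Delta(h)\,dh}{|h|^{n+sp}}$$
is finite, since $\nu>\kappa$. Integrate (3.6) against the probability measure $\nu\epsilon_0^{-\nu}\epsilon^{\nu-1}d\epsilon$ on $(0,\epsilon_0)$. By Fubini's theorem, the integral of $\mathcal E$ equals $X$. The integral of $P$ is at most
$$\frac{\nu\,2^{1-s-\nu}}{1-s-\nu}\int_{|h|<2\epsilon_0}\Big(\frac{|h|}{\epsilon_0}\Big)^\nu\frac{\Delta(h)\,dh}{|h|^{n+sp}}\le\frac{4\nu}{1-s}X.$$
Thus $X\le X/2+C$, with $C$ independent of $\epsilon_0$. Letting $\epsilon_0\to0$ gives $\int_{|h|<1}\Delta(h)|h|^{-n-sp}dh<\infty$. Since $\eta$ is arbitrary, (3.1) finishes the proof. ∎

**Proposition 3.2.** *Let $m_0\le m\le p$, $0<\tau<1$ and $\tau m\ge sp-\kappa$. If $u\in W^{\tau,m}_{\rm loc}(\mathbb R^n)\cap L^\ell_{sp}$ and $\mathcal L_Au=0$, then $u$ is an entire weak solution.*

*Proof.* By (3.1), $v=V_m(u)$ belongs to $W^{\tau m/p,p}_{\rm loc}$. Write $\delta_hv=v(\cdot+h)-v$. We use the standard fact that $v\in W^{\beta,p}_{\rm loc}$, $0<\beta<1$, implies $\|\delta_hv\|_{L^p(B)}\le C|h|^\beta$ for $|h|\le1$. It gives (3.3), so Lemma 3.1 shows that $v\in W^{s,p}_{\rm loc}$. By Sobolev's embedding, $v\in L^{p\chi}_{\rm loc}$ for some $\chi=\chi(n,s,p)>1$.

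Put $\varsigma=\kappa/(sp)$, $m'=\min\{p,(1+\varsigma(\chi-1))m\}$ and $e=m'/m-1$. Then $u\in L^{m'}_{\rm loc}$ and $V_{m'}(u)=|v|^ev$, so
$$|\delta_hV_{m'}(u)|\le c\big(|v|+|v(\cdot+h)|\big)^{e+\varsigma}|\delta_hv|^{1-\varsigma}.$$
Since $(e+\varsigma)/\varsigma\le\chi$, Hölder's inequality yields
$$\|\delta_hV_{m'}(u)\|^p_{L^p(B)}\le C|h|^{sp(1-\varsigma)}=C|h|^{sp-\kappa}.$$
Thus Lemma 3.1 applies with $m'$. After finitely many repetitions we reach $m'=p$, and $V_p(u)=u$. ∎

### 3.2. A Liouville theorem

Now let $A(x,y)=a(x-y)$, so that $a$ is even, and put $\mathcal K(h)=a(h)|h|^{-n-sp}$. For weak solutions, the Liouville theorem below follows from [BLS, GL] when $a$ is constant, and from [No1] when $p=2$. We need measurable $a$ and all $p$. The proof uses doubling of variables, which was applied to the fractional $p$-Laplacian in [BT]. It also uses the following form of the passage from weak to viscosity solutions; compare [KKL].

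**Lemma 3.3.** *Let $v$ be an entire weak solution with $|v(x)|\le C(1+|x|)^\beta$, where $\beta\ell<sp$. Suppose that a $C^2$ function $\varphi$ touches $v$ from above near $x_0$, with contact at $x_0$ and $\nabla\varphi(x_0)\ne0$. Then*
$$\liminf_{\rho\to0}\int_{|h|>\rho}J(v(x_0+h)-v(x_0))\,\mathcal K(h)\,dh\ge0.$$

*Proof.* Let $\psi=\varphi+|x-x_0|^2$, let $\rho$ be small, and let $0<\epsilon<\rho^2$. Define $\zeta=(v-\psi+\epsilon)_+$ in $B_{3\rho}(x_0)$ and $\zeta=0$ elsewhere. This is a nonzero test function, vanishing outside $B_{\sqrt\epsilon}(x_0)$. For $|x-y|<\rho$, monotonicity of $J$ gives
$$J(v(x)-v(y))(\zeta(x)-\zeta(y))\ge J(\psi(x)-\psi(y))(\zeta(x)-\zeta(y)).$$
Put $I(x)=\int_{|h|>\rho}J(v(x+h)-v(x))\mathcal K(h)\,dh$. Testing the equation with $\zeta$ and symmetrizing, we get
$$2\int\zeta I\,dx\ge-\int\zeta(x)\int_{|h|<\rho}\big|J(\psi(x+h)-\psi(x))+J(\psi(x-h)-\psi(x))\big|\,\mathcal K(h)\,dh\,dx.$$
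Use Taylor's formula and $|J(\xi+e)-J(\xi)|\le c|e|(|\xi|+|e|)^{p-2}$. The expression in absolute values is at most $C|h|^p$ if $p\ge2$, and at most $C|h|^2|\nabla\psi(x)\cdot h|^{p-2}$ if $p<2$. Since $\nabla\psi$ stays away from zero near $x_0$ and $p-2>-1$, the inner integral is at most $C\rho^{p(1-s)}$.

The function $I$ is continuous by dominated convergence. Dividing by $\int\zeta$ and letting $\epsilon\to0$ gives $I(x_0)\ge-C\rho^{p(1-s)}$. ∎

**Proposition 3.4.** *Let $(\tau,m)$ be admissible with $m\le p$, and let $0<\alpha<t^*$. Suppose that $A(x,y)=a(x-y)$, $u\in W^{\tau,m}_{\rm loc}(\mathbb R^n)$, $\mathcal L_Au=0$, and $H(u;0,\rho)\le M\rho^\alpha$ for $\rho\ge1$. Then $u$ is constant.*

*Proof.* For $p\ne2$, Proposition 3.2 shows that $u$ is an entire weak solution. For $p=2$, the mollifications of $u$ are entire weak solutions with the same growth, by linearity and translation invariance, and it suffices to treat them. By Lemma 2.5, we may thus assume that $u$ is a continuous weak solution with $|u(x)|\le C(1+|x|)^\alpha$.

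Suppose that $u$ is not constant. Fix $\beta\in(\alpha,t^*)$. For $0<\epsilon<1$, the function
$$\frac{u(x)-u(y)}{1+\epsilon|x|^\beta+|x-y|^\beta}$$
tends to zero at infinity. It therefore attains a positive maximum $S_\epsilon$ at some $(x_\epsilon,y_\epsilon)$. Let $\rho_\epsilon^\beta$ be the denominator at this point, and put
$$z_\epsilon=\frac{x_\epsilon-y_\epsilon}{\rho_\epsilon},\qquad v_\epsilon(x)=\frac{u(x_\epsilon+\rho_\epsilon x)-u(x_\epsilon)}{S_\epsilon\rho_\epsilon^\beta}.$$
Then $|z_\epsilon|\le1$, $v_\epsilon(0)=0$ and $v_\epsilon(-z_\epsilon)=-1$. Subadditivity of $|\cdot|^\beta$ gives
$$v_\epsilon(x)-v_\epsilon(y)\le1-|z_\epsilon|^\beta+\epsilon|x|^\beta+|x-y|^\beta.$$
In particular, $|v_\epsilon(x)|\le1+2|x|^\beta$, so $H(v_\epsilon;0,\rho)\le c\rho^\beta$ for $\rho\ge1$.

Each $v_\epsilon$ is an entire weak solution for the coefficient $a(\rho_\epsilon(x-y))$. By Lemmas 2.5 and 2.4, along a sequence $\epsilon\to0$ we have $z_\epsilon\to z$ and $v_\epsilon\to v$ locally uniformly. The limit is an entire weak solution for a translation invariant coefficient, whose kernel we again call $\mathcal K$. It satisfies
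$$v(0)=0,\qquad v(-z)=-1,\qquad v(x)-v(y)\le1-|z|^\beta+|x-y|^\beta. \tag{3.7}$$
In particular, $z\ne0$.

Equality holds in (3.7) at $(x,y)=(0,-z)$. Freezing one variable at a time, we see that Lemma 3.3 applies to $v$ at $0$ and to $-v$ at $-z$. Adding the two conclusions gives
$$\liminf_{\rho\to0}\int_{|h|>\rho}\big[J(v(h)-v(0))-J(v(h-z)-v(-z))\big]\mathcal K(h)\,dh\ge0.$$
But (3.7) gives $v(h)-v(h-z)\le1$, so the integrand is nonpositive. It must vanish, and hence $v(h)-v(h-z)=1$ for every $h$. Then $k=v(kz)\le1+k^\beta$ for all positive integers $k$, which is impossible because $\beta<1$. ∎

## 4. A pointwise inequality for the excess

Throughout this section, $(\tau,m)$ is admissible, $m\le p$ and $0<\alpha<t^*$.

**Lemma 4.1.** *For every $\varepsilon>0$ there is an integer $K\ge1$, depending only on $\varepsilon,n,s,p,\Lambda,\tau,m,\alpha$, with the following property. If $A$ is $(1/K,2^K)$-stationary in $B_{2^K}$ and $u\in W^{\tau,m}(B_{2^K})\cap L^\ell_{sp}$, then*
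$$\begin{aligned}E(u;0,1)\le{}&\varepsilon\max_{0\le i\le K}2^{-i\alpha}\Big(E(u;0,2^i)+2^{i(\tau-\frac nm)}[u]_{W^{\tau,m}(B_{2^i})}\Big)\\&+K\sup\big\{|\langle\mathcal L_Au,\phi\rangle|:\phi\in C_c^\infty(B_{2^K}),\ \|\nabla\phi\|_\infty\le1\big\}^{1/\ell}.\end{aligned}$$

*Proof.* Otherwise there is a counterexample $(A_k,u_k)$ for each $K=k$. By homogeneity, we may assume that the maximum equals $1$. We may also assume $\bar u_k(0,1)=0$. Then
$$\varepsilon<E(u_k;0,1)\le1,$$
and $\mathcal L_{A_k}u_k\to0$ as distributions.

By (2.2), $|\bar u_k(0,2^i)|\le c2^{i\alpha}$ for $0\le i\le k$, and therefore $H(u_k;0,2^i)\le c2^{i\alpha}$. Lemma 2.4 gives limits $A$ and $u\in W^{\tau,m}_{\rm loc}(\mathbb R^n)$, with $\mathcal L_Au=0$ and $H(u;0,\rho)\le c\rho^\alpha$ for $\rho\ge1$.

Fix cubes $Q,Q'$ and a vector $z$. Apply stationarity in one fixed ball containing these cubes and their translates, and let $k\to\infty$. We obtain
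$$\int_Q\int_{Q'}\big(A(x+z,y+z)-A(x,y)\big)\,dx\,dy=0.$$
Thus $A$ is invariant under all diagonal translations, so $A(x,y)=a(x-y)$ almost everywhere. By Proposition 3.4, $u$ is constant. Hence $E(u_k;0,1)\le H(u_k-u;0,1)\to0$, a contradiction. ∎

For nonnegative sequences of functions, define the linear, order preserving operator
$$(Tw)_j(x)=\sum_{i,k\ge0}2^{-i\alpha m+k\tau m}\,(w_{j-i+k})_{B_{2^{i-j}}(x)}.$$
If $\tau<t<\alpha$ and $q\ge m$, Minkowski's inequality gives
$$\|Tw\|_{tm,q/m}\le\sum_{i,k\ge0}2^{-i(\alpha-t)m-k(t-\tau)m}\,\|w\|_{tm,q/m}\le c\|w\|_{tm,q/m}. \tag{4.1}$$
Let $G$ be associated with $g=\mathcal L_Au$ as in Section 2, and put
$$Z_j(x)=d(x)^{1+n/\ell}E_j(x)\,1_{\mathcal U}(x,j).$$

**Lemma 4.2.** *For every $\epsilon>0$ there are $\delta>0$, an integer $K$ and a constant $c_\epsilon$ with the following property. If $A$ is $(\delta,1/2)$-stationary in $B_1$ and $u\in W^{\tau,m}_{\rm loc}(B_1)\cap L^\ell_{sp}$, then*
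$$Z^m\le\epsilon\,T(Z^m)+c_\epsilon Y^m,\qquad\text{where } Y_j=G_{j-K}+2^{-j}E(u;0,1)\,1_{\mathcal U}(\cdot,j). \tag{4.2}$$

*Proof.* Take $K$ from Lemma 4.1 for a value of $\varepsilon$ to be chosen, and put $\delta=1/K$. Let $(x,j)\in\mathcal U$.

Suppose first that $2^{K-j}\le d(x)/2$. Apply Lemma 4.1 to $u(x+2^{-j}\,\cdot)$. For $0\le i\le K$ and $l=j-i$, (2.2) and (2.5) give
$$\Big(E_l(x)+2^{-l(\tau-\frac nm)}[u]_{W^{\tau,m}(B_{2^{-l}}(x))}\Big)^m\le c\sum_{k\ge0}2^{k\tau m}\,(E_{l+k}^m)_{B_{2^{-l}}(x)}.$$
For $y\in B_{2^{-l}}(x)$ we have $d(y)\ge d(x)/2\ge2^{-l}$, so $(y,l+k)\in\mathcal U$. The last term in Lemma 4.1 is at most $c_KG_{j-K}(x)$. Taking $m$-th powers and inserting the weight, we find
$$Z_j(x)^m\le c\varepsilon^m\,T(Z^m)_j(x)+c_KG_{j-K}(x)^m,$$
where $c$ is independent of $\varepsilon$ and $K$. Choose $\varepsilon$ so that $c\varepsilon^m\le\epsilon$.

In the remaining case $d(x)<2^{K+1-j}$, and (2.3) gives $Z_j(x)\le c_K2^{-j}E(u;0,1)$. ∎

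## 5. Estimates of the solution

### 5.1. Proof of Theorem 1.1

We first pass from one pair of exponents to a nearby pair.

**Lemma 5.1.** *Let $(\tau,m)$ be admissible with $m\le p$. Let $t',t''\in(\tau,t^*)$ and $q',q''\in[m,\infty]$. There is $\delta>0$ such that, if $A$ is $(\delta,1/2)$-stationary in $B_1$, $u\in L^\ell_{sp}$ and $\|Z\|_{t',q'}<\infty$, then*
$$\|Z\|_{t'',q''}\le cE(u;0,1)+c\|G\|_{t'',q''}.$$

*Proof.* By (2.5), $u\in W^{t',q'}_{\rm loc}(B_1)\subset W^{\tau,m}_{\rm loc}(B_1)$. Fix $\alpha\in(\max\{t',t''\},t^*)$. By (4.1), we can choose $\epsilon$ so that $\epsilon T$ has norm at most $1/2$ for both $\|\cdot\|_{t'm,q'/m}$ and $\|\cdot\|_{t''m,q''/m}$. Iterating (4.2) gives
$$Z^m\le(\epsilon T)^N(Z^m)+c\sum_{i<N}(\epsilon T)^i(Y^m).$$
The series $\sum_N(\epsilon T)^N(Z^m)$ converges in the first norm, so its terms tend to zero almost everywhere. Therefore
$$Z^m\le c\sum_{i\ge0}(\epsilon T)^i(Y^m)\quad\text{almost everywhere}. \tag{5.1}$$
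Taking the second norm gives $\|Z\|_{t'',q''}\le c\|Y\|_{t'',q''}$. Since $t''<1$ and $j\ge0$ on $\mathcal U$, this proves the lemma. ∎

**Proof of Theorem 1.1.** Estimate (1.5) is invariant under translation and scaling, so we transform $B_{3\rho/2}(x_0)$ into $B_1$. Then $u\in W^{t_0,q_0}(B_{4/3})$ and $A$ is $(\delta,1/2)$-stationary in $B_1$. Lemmas 2.1 and 2.3 show that
$$\|Z\|_{t_0,q_0}+\|G\|_{t_0,q_0}<\infty.$$
We claim that, for small $\delta$,
$$\|Z\|_{t,q}\le cE(u;0,1)+c\|G\|_{t,q}. \tag{5.2}$$

We may assume that $\|G\|_{t,q}<\infty$. The admissible set is convex in the coordinates $(t,1/q)$. By Hölder's inequality, the norm of $G$ is finite at every point of the segment joining $(t_0,1/q_0)$ to $(t,1/q)$. The strict lower bound on $t$ in the definition of admissibility holds with a uniform margin on this compact segment.

We can therefore divide the segment into finitely many pieces with the following property. If $(t',q')$ and $(t'',q'')$ are the ends of a piece and $m=\min\{p,q',q''\}$, then $(\tau,m)$ is admissible for some $\tau<\min\{t',t''\}$. Let $\delta$ be the least of the corresponding constants in Lemma 5.1. Successive applications of that lemma show that the norm of $Z$ is finite at each division point. The last application gives (5.2).

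For $x\in B_{2/3}$, we have $E_j(x)\le cZ_j(x)$ when $j\ge2$. For $j=0,1$ we have $E_j(x)\le cE(u;0,1)$, by (2.3). Thus (2.5), (5.2) and Lemma 2.3(b) give
$$[u]_{W^{t,q}(B_{2/3})}\le cE(u;0,1)+c\|g\|^{1/\ell}_{W^{-\gamma,q/\ell}(B_1)}.$$
Scaling back and using (2.2) proves (1.5), and hence one implication of the theorem. The converse is Lemma 2.1. ∎

### 5.2. Proof of Theorem 1.2

Let $\mathcal M$ denote the Hardy–Littlewood maximal operator. We use the Littlewood–Paley inequality for Bessel potential spaces, and the Fefferman–Stein theorem that $\mathcal M$ is bounded on mixed norm spaces $L^b(l^a)$ for $1<a,b<\infty$; see [Gr]. We also use Strichartz's theorem [St]: for $0<t<1$ and $1<q<\infty$, a function $v\in L^q(\mathbb R^n)$ belongs to $H^{t,q}(\mathbb R^n)$ if and only if $S_\infty v\in L^q$, where
$$S_av(x)=\Big(\int_0^a\big(|v-v(x)|\big)_{B_\rho(x)}^2\,\frac{d\rho}{\rho^{1+2t}}\Big)^{1/2}.$$

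Normalize as in Section 5.1, and put $\gamma=2s-t$. After multiplying $g$ by a cutoff equal to $1$ on $B_1$, we may assume $g\in H^{-\gamma,q}(\mathbb R^n)$. Set
$$\|w\|_*=\Big\|\Big(\sum_j(2^{jt}w_j)^2\Big)^{1/2}\Big\|_{L^q}.$$

**Step 1. The datum.** Let $g=\sum_{k\ge0}g_k$ be an inhomogeneous Littlewood–Paley decomposition. For $k\ge1$ write $g_k=2^{-k}\operatorname{div}\mathbf g_k$, where $\mathbf g_k=2^k\nabla\Delta^{-1}g_k$, and put $\mathbf g_0=0$. The functions $h_k=2^{-k\gamma}(|g_k|+|\mathbf g_k|)$ satisfy $(\sum_kh_k^2)^{1/2}\in L^q$. Integrating by parts in the terms with $k>j$ gives
$$2^{jt}G_j\le c\sum_{k\ge0}\min\{2^{(k-j)\gamma},2^{(j-k)(1-\gamma)}\}\,\mathcal Mh_k.$$
Young's convolution inequality and the Fefferman–Stein theorem give $\|G\|_*<\infty$.

**Step 2. The excess.** Choose $t'<t$ with $(t',q)$ admissible. Since $G_j=0$ for $j<0$, Step 1 gives $\|G\|_{t',q}<\infty$. By (5.2), $\|Z\|_{t',q}<\infty$, and in particular $u\in L^q(B_{2/3})$.

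Fix $1<m<\min\{2,q\}$ and $\tau<t'<t<\alpha<t^*$, with $(\tau,m)$ admissible. The Fefferman–Stein theorem and the summation in (4.1) show that $T$ is bounded for the norm $w\mapsto\|w^{1/m}\|_*^m$. Choose $\epsilon$ so that $\epsilon T$ has norm at most $1/2$ for this norm and for $\|\cdot\|_{t'm,q/m}$. The argument leading to (5.1) then gives $\|Z\|_*\le c\|Y\|_*<\infty$.

**Step 3. Conclusion.** By (2.4), the mean of $|u-u(x)|$ over $B_{2^{-j}}(x)$ is at most $c\sum_{i\ge j}E_i(x)$. Hence
$$S_1u\le c\Big(\sum_{j\ge0}(2^{jt}E_j)^2\Big)^{1/2}\in L^q(B_{2/3}).$$
For $\eta\in C_c^\infty(B_{1/3})$, splitting the integral at $\rho=1/3$ gives
$$S_\infty(\eta u)\le|\eta|S_1u+C\mathcal M(u1_{B_{2/3}})+C|\eta u|\in L^q(\mathbb R^n).$$
Thus $\eta u\in H^{t,q}(\mathbb R^n)$. ∎

### 5.3. The upper bound on the differentiability

Both examples below are weak solutions with $g=0$.

Suppose first that $sp>\ell$, so that $t^*=1$. Take any $U\in C^1(\mathbb R)$ with $1/2\le U'\le2$, and put
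$$u(x)=U(x_1),\qquad A(x,y)=\Big(\int_0^1U'(y_1+\lambda(x_1-y_1))\,d\lambda\Big)^{-\ell}.$$
The coefficient $A$ is continuous, and $AJ(u(x)-u(y))=J(x_1-y_1)$. By oddness, $\mathcal L_Au=0$. Since $U'$ is an arbitrary continuous function within these bounds, $u$ need not have any Sobolev regularity of order above one.

Now suppose that $sp<\ell$, so that $t^*=sp/\ell<1$. The lacunary series
$$U(x)=\sum_{k\ge1}2^{-kt^*}k^{-2/\ell}\cos(2^kx_1)$$
satisfies $|U(x+h)-U(x)|\le c|h|^{t^*}\log(2/|h|)^{-2/\ell}$ for $|h|\le1$. Testing against a cutoff times $\cos(2^kx_1)$ shows that $U\notin W^{t,q}(B)$ for any ball $B$, any $t>t^*$ and any $q\ge1$.

Choose disjoint unit balls $D_\pm$ outside $B_3$. Let $u=U$ in $B_2$, $u=\pm(1+\sup|U|)$ in $D_\pm$, and $u=0$ elsewhere. The integral
$$I(x)=\int J(u(x)-u(y))|x-y|^{-n-sp}\,dy$$
converges absolutely and is bounded for $x\in B_1$. Its parts $I^\pm$ over $D_\pm$ satisfy $\mp I^\pm\ge1/C$. Define
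$$A(x,y)=1+\frac{\max\{\pm I(x),0\}}{|I^\pm(x)|}\quad\text{on }B_1\times D_\pm,$$
extend it symmetrically, and put $A=1$ elsewhere. Then $A$ is a kernel coefficient for some $\Lambda$, $A\equiv1$ on $B_1\times B_1$, and $\mathcal L_Au=0$ in $B_1$. Thus no estimate of order $t>t^*$ is possible.

## References

[BDLM] V. Bögelein, F. Duzaar, N. Liao, K. Moring, *Sharp gradient integrability for $(s,p)$-Poisson type equations*, arXiv:2602.08944.

[BK] S.-S. Byun, K. Kim, *$L^q$ estimates for nonlocal $p$-Laplacian type equations with BMO kernel coefficients in divergence form*, arXiv:2303.08517.

[BLS] L. Brasco, E. Lindgren, A. Schikorra, *Higher Hölder regularity for the fractional $p$-Laplacian in the superquadratic case*, Adv. Math. 338 (2018).

[BT] A. Biswas, E. Topp, *Lipschitz regularity of fractional $p$-Laplacian*, Ann. PDE (2025).

[Co] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).

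[CT] M. Colombo, R. Tione, *Non-classical solutions of the $p$-Laplace equation*, J. Eur. Math. Soc.

[DE] L. Diening, F. Ettwein, *Fractional estimates for non-differentiable elliptic systems with general growth*, Forum Math. 20 (2008).

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, *Local behavior of fractional $p$-minimizers*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016).

[DN] L. Diening, S. Nowak, *Calderón–Zygmund estimates for the fractional $p$-Laplacian*, arXiv:2303.02116.

[Fa] M. M. Fall, *Regularity results for nonlocal equations and applications*, arXiv:1806.09139.

[FMSY] M. M. Fall, T. Mengesha, A. Schikorra, S. Yeepo, *Calderón–Zygmund theory for non-convolution type nonlocal equations with continuous coefficient*, arXiv:2109.04879.

[FRS] J. Fernández Bonder, A. Ritorto, A. Salort, *$H$-convergence result for nonlocal elliptic-type problems via Tartar's method*, SIAM J. Math. Anal. 49 (2017).

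[Gi] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[GL] P. Garain, E. Lindgren, *Higher Hölder regularity for the fractional $p$-Laplace equation in the subquadratic case*, arXiv:2310.03600.

[Gr] L. Grafakos, *Classical Fourier Analysis* and *Modern Fourier Analysis*, 3rd ed., Springer, 2014.

[IS] T. Iwaniec, C. Sbordone, *Weak minima of variational integrals*, J. Reine Angew. Math. 454 (1994).

[Iw] T. Iwaniec, *Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators*, Studia Math. 75 (1983).

[KKL] J. Korvenpää, T. Kuusi, E. Lindgren, *Equivalence of solutions to fractional $p$-Laplace type equations*, J. Math. Pures Appl. 132 (2019).

[KPZ] M. Kassmann, A. Piatnitski, E. Zhizhina, *Homogenization of Lévy-type operators with oscillating coefficients*, SIAM J. Math. Anal. 51 (2019).

[KZ] J. Kinnunen, S. Zhou, *A local estimate for nonlinear equations with discontinuous coefficients*, Comm. Partial Differential Equations 24 (1999).

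[LWZ] Z. Li, L. Wang, C. Zhou, *$H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form*, arXiv:2611.07606.

[LZ] Y. Li, C. Zhang, *Gradient estimates for the fractional $p$-Laplacian in the superquadratic regime*, arXiv:2609.06924.

[MSY] T. Mengesha, A. Schikorra, S. Yeepo, *Calderón–Zygmund type estimates for nonlocal PDE with Hölder continuous kernel*, arXiv:2001.11944.

[No1] S. Nowak, *Higher Hölder regularity for nonlocal equations with irregular kernel*, Calc. Var. Partial Differential Equations 60 (2021).

[No2] S. Nowak, *Improved Sobolev regularity for linear nonlocal equations with VMO coefficients*, Math. Ann. 385 (2023).

[Sc1] A. Schikorra, *Nonlinear commutators for the fractional $p$-Laplacian and applications*, arXiv:1506.02380.

[Sc2] A. Schikorra, *Failure of $L^r$-Calderón–Zygmund estimates for the $p$-Laplace equation for small $r$*, arXiv:2408.03546.

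[Se] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).

[Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997).

[SS] A. Sen, F. Sk, *Calderón–Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic case*, arXiv:2612.00382.

[St] R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967).
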